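\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Criteria for seeing all words in percolation on trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
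\maketitle

\begin{abstract}
We consider percolation of words, in the sense of Benjamini and Kesten, on a tree $T$: the vertices carry i.i.d.\ letters, and one asks whether every infinite word can be read along some self-avoiding path. Let $p_*$ be the smallest letter probability, let $T_k$ be the $k$-th level, and let $R_n=\sum_{k\ge n}(p_*^k|T_k|)^{-1}$. We prove that on a spherically symmetric tree all words are seen if and only if $\sum_n\sqrt{R_n/n}<\infty$ when $p_*$ is attained at least twice, as for a fair coin, and if and only if $R_n=O(1/\log n)$ when it is attained once. More generally, a closed family of words is seen simultaneously exactly when a Gaussian free field on its prefixes is bounded. For a fair coin on an arbitrary tree we give a sufficient condition in terms of flows and a necessary condition in terms of growth. We also prove that, in contrast with Lyons' theorem for one word, no criterion for arbitrary trees can be invariant under bi-Lipschitz maps of the boundary.
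\end{abstract}

\section{Introduction}
\subsection{Model definition and main results}
We study percolation of words on trees. Let $T$ be an infinite, locally finite tree with root $o$, and let $T_n$ be the set of vertices at distance $n$ from $o$. Let $\A$ be an alphabet of $m$ letters, $2\le m<\infty$. The vertices carry independent labels $X(v)\in\A$ with $\PP[X(v)=a]=p_a>0$. The case $m=2$, $p_a\equiv1/2$ is called the \emph{fair coin}. As in \cite{BK}, a word $\xi\in\Xi:=\A^{\N}$ is \emph{seen from} $v$ if there is a self-avoiding path $(v,v_1,v_2,\dots)$ with $X(v_i)=\xi_i$ for all $i\ge1$. We write $S_\infty$ for the set of words seen from at least one vertex.

For a single word, Lyons' capacity criterion \cite{Lyons} decides on every tree whether it is seen from the root with positive probability. But there are uncountably many words, and Benjamini and Kesten \cite[Theorem 5]{BK} constructed a tree on which each word is almost surely seen while $S_\infty\ne\Xi$. This raises the problem of deciding on which trees $S_\infty=\Xi$. As far as we know, no criterion was available even for \emph{spherically symmetric} trees, in which vertices of the same level have the same number of children.

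The event $\{S_\infty=\Xi\}$ has probability $0$ or $1$, see Lemma \ref{Lem:01}. In the second case we say that \emph{all words are seen}. Our criteria use the following quantities.

\begin{definition}\label{Def:Basics}
Set
\[
p_*:=\min_{a\in\A}p_a,\qquad w_n:=p_*^n|T_n|,\qquad R_n:=\sum_{k\ge n}\frac1{w_k}.
\]
A \emph{flow} is a function $\theta:T\to[0,1]$ with $\theta(o)=1$ whose value at each vertex is the sum of its values at the children. For a flow $\theta$ and a positive sequence $x=(x_n)_{n\ge1}$ set
\[
e_n(\theta):=p_*^{-n}\sum_{v\in T_n}\theta(v)^2,\qquad J(x):=\sum_{n\ge1}\Big(\frac1n\sum_{k\ge n}x_k\Big)^{1/2}\in(0,\infty].
\]
\end{definition}

\begin{theorem}\label{Theo:Main}
Let $T$ be spherically symmetric.
\begin{enumerate}[(a)]
\item If at least two letters have probability $p_*$, then all words are seen if and only if $\sum_{n\ge1}\sqrt{R_n/n}<\infty$.
\item If exactly one letter has probability $p_*$, then all words are seen if and only if $\sup_{n\ge2}R_n\log n<\infty$.
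\end{enumerate}
\end{theorem}

Our second result covers every closed family of words, where $\Xi$ has the product topology.

\begin{definition}\label{Def:GFF}
Let $S_n$ be the set of $\xi\in\Xi$ for which there is a ray $(o,v_1,v_2,\dots)$ with $X(v_i)=\xi_i$ for all $i>n$. Let $(g_u)$ be independent standard normal variables, indexed by the finite words and independent of the labels. For a finite word $u$ of length $|u|$ set
\[
r(u):=\Big(|T_{|u|}|\prod_{i\le|u|}p_{u_i}\Big)^{-1},\qquad \eta(u):=\sum_{\emptyset<u'\le u}\sqrt{r(u')}\,g_{u'},
\]
where $u'\le u$ means that $u'$ is a prefix of $u$. For a non-empty closed $K\subseteq\Xi$ let $K^*$ be the set of finite prefixes of its elements, including the empty word, and set $\Gamma(K):=\E[\sup_{u\in K^*}\eta(u)]\in[0,\infty]$.
\end{definition}

Thus $\eta$ is the Gaussian free field on the tree of finite words with resistances $r$.

\begin{theorem}\label{Theo:Gauss}
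Let $T$ be spherically symmetric and let $K\subseteq\Xi$ be non-empty and closed. The event $\{K\subseteq S_n\text{ for some }n\}$ has probability $1$ if $\Gamma(K)<\infty$, and probability $0$ if $\Gamma(K)=\infty$.
\end{theorem}

The last two results are about trees without symmetry.

\begin{theorem}\label{Theo:General}
Let $T$ be arbitrary.
\begin{enumerate}[(a)]
\item If $J(e(\theta))<\infty$ for some flow $\theta$, then all words are seen.
\item If at least two letters have probability $p_*$ and all words are seen, then $\sum_{n\ge1}\sqrt{R_n/n}<\infty$.
\end{enumerate}
\end{theorem}

We give the set $\partial T$ of rays the metric $2^{-|x\wedge y|}$, where $|x\wedge y|$ is the level of the last common vertex of $x$ and $y$.

\begin{theorem}\label{Theo:NoCap}
For the fair coin there are trees $T$ and $T'$ such that all words are seen on $T$ but not on $T'$, and a bijection $\partial T\to\partial T'$ which changes distances by a factor of at most $2$.
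\end{theorem}

\begin{remark}
\begin{enumerate}[(a)]
\item Let $T$ be spherically symmetric with $w_n\asymp n^\alpha(\log n)^\beta$. By \cite{Lyons}, each fixed word is seen from the root with positive probability if and only if $R_1<\infty$, that is, $\alpha>1$, or $\alpha=1$ and $\beta>1$. For the fair coin, all words are seen if and only if $\alpha>2$, or $\alpha=2$ and $\beta>2$. For any biased coin, all words are seen if and only if $\alpha>1$, or $\alpha=1$ and $\beta\ge2$.
\item By Theorem \ref{Theo:General}, the test in Theorem \ref{Theo:Main}(a) is also exact on every tree which carries a flow with $\sum_{v\in T_n}\theta(v)^2=O(1/|T_n|)$.
\item For the fair coin, Lyons' criterion for one word is the existence of a flow with $\sum_ne_n(\theta)<\infty$. This is a bi-Lipschitz invariant of $\partial T$, as is positivity of capacity or of Hausdorff measure in any doubling gauge. By Theorem \ref{Theo:NoCap}, no condition of this kind characterizes the trees on which all words are seen.
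\end{enumerate}
\end{remark}

\subsection{Literature}
The closest earlier work is \cite{BK}. Benjamini and Kesten formulate the problem on general graphs, prove that all words are seen on $\mathbb Z^d$ for large $d$, and construct trees on which many words, but not all, are seen. The Baire category argument in Lemma \ref{Lem:01} is theirs. According to the survey \cite[Section 7.8]{Grimmett}, the subject goes back to work of Dekking on trees. In \cite{AJ} the dimension and measure of the set of words seen from the root of a regular tree are studied.

In \cite{Lyons} percolation on a tree is related to electrical networks. This gives the criterion for one word, and Theorem \ref{Theo:Gauss} extends its spherically symmetric case from one word to a closed set of words. Our proof of Theorem \ref{Theo:General}(a) uses Lyons' idea of comparing the recursion for conductances with the recursion for survival probabilities.

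Most later work concerns lattices. In \cite{KSZ1} it is shown that almost all words are seen in critical percolation on the triangular lattice. All words are seen on the close-packed square lattice \cite{KSZ2} and on $\mathbb Z^d$, $d\ge3$, \cite{NTT} whenever both letters are supercritical. A one-dimensional long-range model is treated in \cite{CG}. In \cite{NTT} and \cite{CG} a bound which is exponentially small in the length of the word is summed over all words.

In \cite{PSS} a parallel question is studied on spherically symmetric trees, namely whether dynamical percolation has an infinite cluster at all times. The principle that the square root of an occupation count behaves like a Gaussian free field comes from isomorphism theorems for local times, and is central to the work on cover times in \cite{DLP}. We have no such theorem here and use a comparison in convex order instead. The exponential potential with decreasing temperature in Section \ref{Subsec:Flow} is a familiar device in online prediction, see \cite[Chapter 2]{CBL}.

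\subsection{Structure of the paper}
Section \ref{Sec:Prelim} introduces the populations attached to finite words and lists the known results we need. Section \ref{Sec:Structure} explains the ideas informally.

In Section \ref{Sec:Proof} we deduce Theorems \ref{Theo:Main}, \ref{Theo:Gauss} and \ref{Theo:General} from four propositions and a lemma. The two propositions on arbitrary trees are proved in Section \ref{Sec:General}, and the two on the Gaussian field in Section \ref{Sec:Gauss}.

Section \ref{Sec:NoCap} contains the construction for Theorem \ref{Theo:NoCap}. The remaining binomial and Gaussian estimates are proved in Section \ref{Sec:Comp}.

\subsection{Notation}
For a vertex $v$ we write $|v|$ for its level and $v_i$ for its ancestor in $T_i$. The $\sigma$-field $\F_k$ is generated by the labels on levels at most $k$. For finite words, $ua$ is a concatenation, $u|_k$ is the prefix of length $k$, and $u\wedge u'$ is the longest common prefix. Constants $c,C>0$ may depend on $(p_a)$.

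For integrable random variables we write $Z\succeq Z'$ if $\E[\phi(Z)]\ge\E[\phi(Z')]$ for all convex nondecreasing $\phi$. It suffices to check this for $\phi(z)=(z-t)_+$, $t\in\R$.

\section{Preliminaries: Populations, a Zero-One Law and Comparison Inequalities}\label{Sec:Prelim}

\begin{definition}[Populations]
Fix a starting level $n\ge1$, which is omitted from the notation. For a word $u$ of length $k\ge n$ set
\[
A(u):=\{v\in T_k: X(v_i)=u_i\text{ for all }n<i\le k\},
\]
and let $M(u)$ be the number of vertices whose parent is in $A(u)$.
\end{definition}

Note that $A(u)=T_n$ for $|u|=n$, and that $A(u)$ does not depend on the first $n$ letters of $u$. Given $\F_{|u|}$, the vector $(|A(ua)|)_{a\in\A}$ is multinomial with parameters $M(u)$ and $(p_a)$. Two different words with the same length and the same first $n$ letters have disjoint populations. By K\"onig's lemma,
\begin{equation}\label{eq:Konig}
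K\subseteq S_n\quad\Longleftrightarrow\quad A(u)\ne\emptyset\text{ for all }u\in K^*\text{ with }|u|\ge n.
\end{equation}

\begin{lemma}\label{Lem:01}
For every non-empty closed $K$, the limit $\lim_n\PP[K\subseteq S_n]=\PP[\exists n: K\subseteq S_n]$ is $0$ or $1$. Furthermore, $S_\infty=\Xi$ if and only if $S_n=\Xi$ for some $n$.
\end{lemma}
\begin{proof}
The event $\{K\subseteq S_n\}$ increases with $n$ and only involves labels beyond level $n$. So the union is a tail event.

Let $\sigma$ be the shift on $\Xi$, and let $\Sigma_n$ be the set of words seen from a vertex of $T_n$ along a path moving away from the root. This set is closed by K\"onig's lemma, and $S_n=\sigma^{-n}\Sigma_n$. If $S_n=\Xi$, then $\Sigma_n=\Xi$, and so $S_\infty=\Xi$.

Conversely, an infinite self-avoiding path makes finitely many steps towards the root and then moves away from it forever. Hence $S_\infty\subseteq\bigcup_{j,n}\sigma^{-j}\Sigma_n$. If $S_\infty=\Xi$, then by Baire's theorem some $\sigma^{-j}\Sigma_n$ has an interior point. Therefore $\Sigma_n$ contains all words beginning with some finite word $u$, which gives $\Sigma_{n+|u|}=\Xi$ and $S_{n+|u|}=\Xi$.
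\end{proof}

We quote three inequalities. The first is negative association \cite{JP}. The second is Sudakov's inequality and the third is a consequence of Talagrand's majorizing measure theorem \cite{Tal}; see \cite[Sections 7.4 and 8.6]{Ver} for both.

\begin{lemma}\label{Lem:Known}
\begin{enumerate}[(a)]
\item If $(B_i)$ is a multinomial vector and the functions $\phi_i\ge0$ are nondecreasing, then $\E[\prod_i\phi_i(B_i)]\le\prod_i\E[\phi_i(B_i)]$.
\item If $(\zeta_1,\dots,\zeta_n)$ is centered Gaussian and $\E[(\zeta_i-\zeta_j)^2]\ge s^2$ for $i\neq j$, then $\E[\max_i\zeta_i]\ge cs\sqrt{\log n}$.
\item Let $(\zeta_t)$ be a centered Gaussian process and $(Z_t)$ a centered process on the same countable index set. If $\E[e^{s(Z_t-Z_{t'})}]\le\exp(\kappa s^2\E[(\zeta_t-\zeta_{t'})^2])$ for all $t,t'$ and $s\in\R$, then $\E[\sup_tZ_t]\le C\sqrt\kappa\,\E[\sup_t\zeta_t]$.
\end{enumerate}
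\end{lemma}

\section{Structure of the proof}\label{Sec:Structure}
This section is informal, and nothing in it is used later. By \eqref{eq:Konig} we need to know whether some population dies out. On a spherically symmetric tree, $r(u)|A(u)|$ is a martingale along each word, and its square root $Y(u)$ has increments of order $\sqrt{r(u)}$ as long as $A(u)\neq\emptyset$. So $Y$ resembles the time-inhomogeneous branching random walk $\eta$, absorbed at a barrier at $0$. Its starting height tends to infinity with $n$. One therefore expects all populations to survive for large $n$ exactly when $\eta$ is bounded.

If $\eta$ is bounded, then Lemma \ref{Lem:Known}(c) controls the martingale part of $Y$, and the drift is harmless while $Y\ge1$. In the other direction we continue each absorbed path with Gaussian increments and show that the resulting field has an expected maximal decrease of order at least $\Gamma(K)$. Unless a population dies, no path decreases by more than its starting height. This forces extinction with probability bounded from below.

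On a general tree the size of a population does not determine its future. To prove survival we weight vertices by effective conductances and combine all words in one supermartingale. To prove extinction we change the measure so that the population of a given word is thinned until it dies. There are $2^k$ binary words of length $k$, so a second moment argument works if the cost of the first $k$ steps stays below a line of slope less than $\log2$. We impose this barrier by suspending the thinning whenever it would be crossed.

Theorem \ref{Theo:NoCap} comes from the coupon collector threshold. If each of $2^N$ words receives $\kappa N$ paths on average, then all are covered for $\kappa>\log2$, and many are missed for $\kappa<\log2$. Delaying a branching by one level turns $\kappa=1$ into $\kappa=1/2$.

\subsection{Remarks on general trees}
We do not obtain a necessary and sufficient condition for all trees. Corollary \ref{Cor:Gap} shows that neither condition in Theorem \ref{Theo:General} is one. The trees in Theorem \ref{Theo:NoCap} have unbounded degrees, and we do not settle whether a bi-Lipschitz invariant criterion exists for trees of bounded degree.

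\section{Proof of Theorems \ref{Theo:Main}, \ref{Theo:Gauss} and \ref{Theo:General}}\label{Sec:Proof}

\subsection{Arbitrary Trees}
The following two propositions are proved in Section \ref{Sec:General}.

\begin{proposition}\label{Prop:Flow}
If $J(e(\theta))<\infty$ for some flow $\theta$, then $\PP[S_n=\Xi]\to1$.
\end{proposition}

\begin{proposition}\label{Prop:Growth}
If two letters have probability $p_*$ and $\sum_k\sqrt{R_k/k}=\infty$, then $\PP[S_n\ne\Xi]\ge1/24$ for all $n\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Theo:General} assuming Propositions \ref{Prop:Flow} and \ref{Prop:Growth}]
Apply Lemma \ref{Lem:01} with $K=\Xi$.
\end{proof}

\subsection{Closed Families of Words}
From here to the end of the section, $T$ is spherically symmetric. The next two propositions are proved in Section \ref{Sec:Gauss}.

\begin{proposition}\label{Prop:Bounded}
If $\Gamma(K)<\infty$, then $\PP[K\subseteq S_n]\to1$.
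\end{proposition}

\begin{proposition}\label{Prop:Unbounded}
There is a $c>0$ such that $\Gamma(K)=\infty$ implies $\PP[K\not\subseteq S_n]\ge c$ for all $n\ge1$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{Theo:Gauss} assuming Propositions \ref{Prop:Bounded} and \ref{Prop:Unbounded}]
The limit in Lemma \ref{Lem:01} equals $1$ if $\Gamma(K)<\infty$. Otherwise it is less than $1$, and hence $0$.
\end{proof}

\subsection{Proof of Theorem \ref{Theo:Main}}
We need one computation, which is done in Section \ref{Subsec:Biased}.

\begin{lemma}\label{Lem:Biased}
If exactly one letter has probability $p_*$, then $\Gamma(\Xi)<\infty$ if and only if $\sup_{n\ge2}R_n\log n<\infty$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Theo:Main} assuming Lemma \ref{Lem:Biased}]
The flow $\theta(v)=1/|T_{|v|}|$ has $e_n(\theta)=1/w_n$, so (a) follows from Theorem \ref{Theo:General}. Part (b) follows from Theorem \ref{Theo:Gauss} with $K=\Xi$ and Lemmata \ref{Lem:01} and \ref{Lem:Biased}.
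\end{proof}

\section{Details for Theorem \ref{Theo:General} -- Flows and Thinning}\label{Sec:General}
Throughout this section we fix a starting level $n\ge1$ and an arbitrary word $u^0$ of length $n$. By \eqref{eq:Konig}, $S_n=\Xi$ if and only if $A(u)\ne\emptyset$ for all $u\ge u^0$.

\subsection{Proof of Proposition \ref{Prop:Flow}}\label{Subsec:Flow}
Set $E_k:=\sum_{i\ge k}e_i(\theta)>0$ and $\lambda_k:=\sqrt{E_k/k}$. The sequence $(\lambda_k)$ is decreasing and summable. Summation by parts gives
\begin{equation}\label{eq:Energy}
\sum_k\frac{e_k(\theta)}{\lambda_k}\le2\sum_k\sqrt k\,\big(\sqrt{E_k}-\sqrt{E_{k+1}}\big)\le2\sum_k\big(\sqrt k-\sqrt{k-1}\big)\sqrt{E_k}\le2\sum_k\lambda_k<\infty.
\end{equation}
Give the edges between $T_{k-1}$ and $T_k$ resistance $p_*^{-k}/\lambda_k$. Let $\mathcal C(v)$ be the effective conductance from $v$ to infinity in the subtree of descendants of $v$. By \eqref{eq:Energy} the flow $\theta$ has finite energy, so $\mathcal C(o)>0$ by Thomson's principle \cite[Chapter 2]{LP}. For $f(v):=p_*^{-|v|}\mathcal C(v)$, the series and parallel laws read
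\begin{equation}\label{eq:Series}
f(v)=p_*\sum_{v'\text{ child of }v}\frac{f(v')}{1+f(v')/\lambda_k},\qquad v\in T_{k-1}.
\end{equation}
Set $F(u):=\sum_{v\in A(u)}f(v)$. Iterating \eqref{eq:Series} shows that $F(u^0)\ge p_*^{-n}\mathcal C(o)$.

Let $|u|=k-1\ge n$ and $a\in\A$, and let $v'$ range over the children of the vertices in $A(u)$. Using $p_a\ge p_*$, the inequality $1-e^{-x}\ge x/(1+x)$, and \eqref{eq:Series}, we get
\begin{equation}\label{eq:Laplace}
\E\big[e^{-F(ua)/\lambda_k}\mid\F_{k-1}\big]=\prod_{v'}\Big(1-p_a\big(1-e^{-f(v')/\lambda_k}\big)\Big)\le e^{-F(u)/\lambda_k}.
\end{equation}
For $k\ge n$ define
\[
\beta_k:=\log m\sum_{j>k}\lambda_j,\qquad \Phi_k:=\sum_{u\ge u^0,\ |u|=k}\exp\Big(\frac{\beta_k-F(u)}{\lambda_k}\Big).
\]
Since $m=e^{(\beta_{k-1}-\beta_k)/\lambda_k}$, summing \eqref{eq:Laplace} over $u$ and $a$ gives
\[
\E[\Phi_k\mid\F_{k-1}]\le\sum_{u\ge u^0,\ |u|=k-1}\exp\Big(\frac{\beta_{k-1}-F(u)}{\lambda_k}\Big).
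\]
On $\{\Phi_{k-1}<1\}$ all exponents on the right are negative, so $\lambda_k\le\lambda_{k-1}$ shows that the right side is at most $\Phi_{k-1}$. Hence $\min(\Phi_k,1)$ is a supermartingale. If $A(u)=\emptyset$ for some $u\ge u^0$, then $\Phi_{|u|}\ge1$. By the maximal inequality,
\[
\PP[S_n\ne\Xi]\le\Phi_n\le\exp\Big(\frac{\beta_n-p_*^{-n}\mathcal C(o)}{\lambda_n}\Big).
\]
This tends to $0$, because $\beta_n$ and $\lambda_n$ are bounded.\qed

\subsection{Proof of Proposition \ref{Prop:Growth}}
Call the two letters $0$ and $1$, and write $p:=p_*\le1/2$. Let $\U$ be the set of words obtained by appending finitely many of these two letters to $u^0$.

\begin{definition}
A \emph{thinning} is a family $(\varepsilon(u))_{u\in\U}$ of $[0,1]$-valued random variables such that $\varepsilon(u)$ is $\F_{|u|}$-measurable. Given a thinning, set $L(u^0):=1$ and, for $u\in\U$ and $a\in\{0,1\}$,
\[
\ell(ua):=\prod_{v}\Big(1-\varepsilon(u)\frac{\one_{\{X(v)=a\}}-p}{1-p}\Big),\qquad L(ua):=L(u)\ell(ua),
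\]
where $v$ ranges over the $M(u)$ children of the vertices in $A(u)$.
\end{definition}

The variable $\ell(ua)$ is non-negative and has conditional mean $1$ given $\F_{|u|}$. It is the density which lowers the probability of the label $a$, at each of these children, from $p$ to $p(1-\varepsilon(u))$.

\begin{lemma}\label{Lem:Thin}
Suppose that $\sum_k\sqrt{R_k/k}=\infty$. There are a thinning and an integer $h>n$ such that
\begin{align}
\sum_{u^0\le u'<u}\varepsilon(u')^2M(u')&\le\frac{|u|-n}2&&\text{for all }u\in\U,\label{eq:Budget}\\
\E\big[L(u)\one_{\{A(u)=\emptyset\}}\big]&\ge\frac12&&\text{for all }u\in\U\text{ with }|u|=h.\label{eq:Kill}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Prop:Growth} assuming Lemma \ref{Lem:Thin}]
Since $p\le1/2$, we have
\begin{align}
\E[\ell(ua)^2\mid\F_{|u|}]&=\Big(1+\frac{\varepsilon(u)^2p}{1-p}\Big)^{M(u)}\le e^{\varepsilon(u)^2M(u)},\label{eq:Same}\\
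\E[\ell(u0)\ell(u1)\mid\F_{|u|}]&=\Big(1-\frac{\varepsilon(u)^2p^2}{(1-p)^2}\Big)^{M(u)}\le1.\label{eq:Sibling}
\end{align}
By \eqref{eq:Same}, $L(u)^2\exp(-\sum_{u^0\le u'<u}\varepsilon(u')^2M(u'))$ is a supermartingale along each word. So \eqref{eq:Budget} gives $\E[L(u)^2]\le e^{(|u|-n)/2}$.

Let $u,u'\in\U$ have length $h$, with $|u\wedge u'|=n+i$. For $k>n+i+1$, the populations of $u|_{k-1}$ and $u'|_{k-1}$ are disjoint, so $\ell(u|_k)$ and $\ell(u'|_k)$ are independent given $\F_{k-1}$. Together with \eqref{eq:Sibling} this yields
\[
\E[L(u)L(u')]\le\E[L(u\wedge u')^2]\le e^{i/2}.
\]
At most a fraction $2^{-i}$ of all pairs have $|u\wedge u'|=n+i$. Hence $W:=2^{-(h-n)}\sum_{u\in\U,|u|=h}L(u)$ satisfies
\[
\E[W^2]\le\sum_{i\ge0}2^{-i}e^{i/2}<6.
\]
On the other hand, \eqref{eq:Kill} gives $\E[W\one_{\{S_n\ne\Xi\}}]\ge1/2$. The Cauchy--Schwarz inequality now gives $\PP[S_n\ne\Xi]\ge1/24$.
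\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Thin}]
We first choose deterministic step sizes. For $j\ge0$ let $I_j:=[2^j,2^{j+1})\cap\N$ and $s_j^2:=\sum_{k\in I_j}1/w_k$. For $k\in I_j$ set $\Delta_k:=2^{j/2}/(w_ks_j)$. Then $\sum_{k\in I_j}w_k\Delta_k^2=2^j$, so
\begin{equation}\label{eq:Cost}
\sum_{i\le k}w_i\Delta_i^2\le2k.
\end{equation}
Furthermore,
\[
\infty=\sum_k\sqrt{R_k/k}\le\sum_j2^{j/2}\sum_{i\ge j}s_i\le4\sum_i2^{i/2}s_i=4\sum_k\Delta_k.
\]
Set $\delta^2:=p^{n+1}/128$ and $\Delta_k':=\delta\Delta_k\one_{\{k>2n\}}$. Choose $h$ such that $t:=\sum_{k\le h}\Delta_k'\ge2$.

Next we define the thinning along a word $u\in\U$. Write $M_k:=M(u|_{k-1})$ and start with $x_n:=1$. For $n<k\le|u|$ set
\[
\gamma_k:=\frac{4(\Delta_k')^2M_k}{x_{k-1}^2},
\]
with $\gamma_k:=0$ if $x_{k-1}=0$. Call step $k$ \emph{affordable} if $\gamma_{n+1}+\dots+\gamma_k\le(k-n)/2$. Put $x_k:=(x_{k-1}-\Delta_k')_+$ if step $k$ is affordable, and $x_k:=x_{k-1}$ otherwise. Finally set
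\[
\varepsilon(u|_{k-1}):=\varepsilon_k:=1-\frac{x_k^2}{x_{k-1}^2},
\]
with $\varepsilon_k:=0$ if $x_{k-1}=0$. The variables $\gamma_k$, $x_k$ and $\varepsilon_k$ are $\F_{k-1}$-measurable and depend on $u$ only through $u|_{k-1}$. So this defines a thinning.

If $x_{k-1}>0$, then $\varepsilon_k\le2\Delta_k'/x_{k-1}$. Hence $\varepsilon_k^2M_k\le\gamma_k$ at every step, and $\varepsilon_k=0$ at steps which are not affordable. Applying the definition of affordability at the last affordable step gives \eqref{eq:Budget}.

To prove \eqref{eq:Kill}, fix $u\in\U$ of length $h$ and let $\QQ$ be the measure with density $L(u)$. Let $v\in T_k$ with $n<k\le h$. Given $\F_{i-1}$, on the event that $v_{i-1}\in A(u|_{i-1})$ and $x_{i-1}>0$, the $\QQ$-probability of $v_i\in A(u|_i)$ is $px_i^2/x_{i-1}^2$. Therefore
\[
p^{-(i-n)}x_i^{-2}\one_{\{v_i\in A(u|_i),\ x_i>0\}},\qquad n\le i\le k,
\]
is a $\QQ$-supermartingale starting at $1$. Taking $i=k-1$ and summing over $v\in T_k$ gives
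\[
\E_\QQ\big[M_kx_{k-1}^{-2}\one_{\{x_{k-1}>0\}}\big]\le|T_k|p^{k-1-n}=w_kp^{-n-1}.
\]
By \eqref{eq:Cost} and the choice of $\delta$, it follows that $\E_\QQ[\gamma_{n+1}+\dots+\gamma_k]\le k/16$. For $k>2n$ we have $(k-n)/2\ge k/4$, so step $k$ fails to be affordable with $\QQ$-probability at most $1/4$.

The sum of $\Delta_k'$ over the steps which are not affordable thus has $\QQ$-mean at most $t/4$. With $\QQ$-probability at least $1/2$ it is at most $t/2$. In that case the affordable steps contribute at least $t/2\ge1$, and so $x_h=0$. At the first $k$ with $x_k=0$ we have $\varepsilon_k=1$, and then $A(u|_k)=\emptyset$ $\QQ$-almost surely. This proves \eqref{eq:Kill}.
\end{proof}

\section{Details for Theorem \ref{Theo:Gauss} -- Comparison with the Gaussian Field}\label{Sec:Gauss}
In this section $T$ is spherically symmetric and the starting level $n\ge1$ is fixed. For $|u|\ge n$ and $a\in\A$ define
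\[
Y(u):=\sqrt{r(u)|A(u)|},\qquad D(ua):=Y(u)-Y(ua).
\]
Given $\F_{|u|}$, the variable $B:=|A(ua)|$ is binomial with mean $\mu:=p_aM(u)$. By spherical symmetry, $M(u)=|A(u)|\,|T_{|u|+1}|/|T_{|u|}|$. Hence
\begin{equation}\label{eq:Step}
Y(u)=\sqrt{r(ua)\mu},\qquad D(ua)=\sqrt{r(ua)}\,\big(\sqrt\mu-\sqrt B\big).
\end{equation}
Both directions of the theorem rest on the following lemma, proved in Section \ref{Subsec:Bin}.

\begin{lemma}\label{Lem:Bin}
Let $B$ be binomial with parameters $M\ge1$ and $p\in(0,1)$, let $\mu:=Mp$, and let $g$ be an independent standard normal variable.
\begin{enumerate}[(a)]
\item We have $\sqrt\mu-\E[\sqrt B]\le1/(2\sqrt\mu)$, and $\E[e^{s(\sqrt B-\E[\sqrt B])}]\le e^{\kappa s^2}$ for all $s\in\R$, with a universal $\kappa$.
\item There is a $c(p)\in(0,1]$, independent of $M$, such that $\sqrt\mu-\sqrt B+|g|\one_{\{B=0\}}\succeq cg$ for all $0<c\le c(p)$.
\end{enumerate}
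\end{lemma}

\subsection{Proof of Proposition \ref{Prop:Bounded}}
Since $\eta(\emptyset)=0$, we have $\E[\eta(u)_+]\le\Gamma(K)$ for $u\in K^*$. Thus
\[
R:=\sup_{u\in K^*}\sum_{\emptyset<u'\le u}r(u')=\sup_{u\in K^*}\Var[\eta(u)]\le2\pi\Gamma(K)^2<\infty.
\]
For $u\in K^*$ set
\[
Z(u):=\sum_{n<k\le|u|}\big(D(u|_k)-\E[D(u|_k)\mid\F_{k-1}]\big),
\]
which is $0$ if $|u|\le n$. By \eqref{eq:Step} and Lemma \ref{Lem:Bin}(a), successive conditioning gives for $u''\le u$
\[
\E\big[e^{s(Z(u)-Z(u''))}\big]\le\exp\big(\kappa s^2\Var[\eta(u)-\eta(u'')]\big).
\]
For arbitrary $u,u'\in K^*$ we apply this with $u''=u\wedge u'$ to both words and use the Cauchy--Schwarz inequality. We obtain
\[
\E\big[e^{s(Z(u)-Z(u'))}\big]\le\exp\big(2\kappa s^2\Var[\eta(u)-\eta(u')]\big).
\]
Lemma \ref{Lem:Known}(c) now shows that $\E[\sup_{K^*}Z]\le C\Gamma(K)$, uniformly in $n$.

If $|u|=n$, then $Y(u)\ge y_n:=(\max_ap_a)^{-n/2}$. If $Y(u)\ge1$, then \eqref{eq:Step} and Lemma \ref{Lem:Bin}(a) give
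\[
\E[D(ua)\mid\F_{|u|}]\le\frac{r(ua)}{2Y(u)}\le\frac{r(ua)}2.
\]
Let $n$ be so large that $y_n>1+R/2$. On the event $\{\sup_{K^*}Z\le y_n-1-R/2\}$, induction on $|u|$ therefore shows that
\[
Y(u)\ge y_n-Z(u)-R/2\ge1\qquad\text{for all }u\in K^*\text{ with }|u|\ge n.
\]
By \eqref{eq:Konig} and Markov's inequality, $\PP[K\not\subseteq S_n]\le C\Gamma(K)/(y_n-1-R/2)$, which tends to $0$.\qed

\subsection{Proof of Proposition \ref{Prop:Unbounded}}
As $\Gamma(K)=\infty$ and there are finitely many words of length at most $n$, some $u^0\in K^*$ of length $n$ satisfies $\E[\sup_{u\in K^*,u\ge u^0}(\eta(u)-\eta(u^0))]=\infty$. Fix $h>n$, and in this subsection let $\U:=\{u\in K^*:u\ge u^0,\ |u|\le h\}$.

\begin{definition}
For $u,ua\in\U$ set
\[
\widetilde D(ua):=\begin{cases}
D(ua)+\sqrt{r(ua)}\,|g_{ua}|\one_{\{A(ua)=\emptyset\}}&\text{if }A(u)\ne\emptyset,\\
\sqrt{r(ua)}\,g_{ua}&\text{if }A(u)=\emptyset.
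\end{cases}
\]
For $u\in\U$ set
\[
V_u:=\max_{u'\in\U,\ u'\ge u}\ \sum_{u<u''\le u'}\widetilde D(u''),\qquad U_u:=\max_{u'\in\U,\ u'\ge u}\big(\eta(u')-\eta(u)\big).
\]
\end{definition}

Both maxima are non-negative, and $\Gamma_h:=\E[U_{u^0}]\to\infty$ as $h\to\infty$. Let $c_0:=\min_ac(p_a)$, with $c(p)$ from Lemma \ref{Lem:Bin}(b).

\begin{lemma}\label{Lem:Convex}
We have $\E[V_{u^0}]\ge c_0\Gamma_h$.
\end{lemma}

\begin{proof}[Proof of Proposition \ref{Prop:Unbounded} assuming Lemma \ref{Lem:Convex}]
Let $G$ be the event that $A(u)=\emptyset$ for some $u\in\U$. Set $\eta^*:=\max_{u\in\U}|\eta(u)-\eta(u^0)|$, so that $\E[\eta^*]\le2\Gamma_h$ by symmetry.

Consider the sum of $\widetilde D$ along the path from $u^0$ to some $u'\in\U$. If $A(u')\ne\emptyset$, it telescopes to $Y(u^0)-Y(u')\le Y(u^0)$. Otherwise let $ua$ be the first word on the path whose population is empty. Then the sum equals
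\[
Y(u^0)+|\eta(ua)-\eta(u)|+\eta(u')-\eta(ua)\le Y(u^0)+4\eta^*.
\]
Thus $V_{u^0}\le Y(u^0)+4\eta^*\one_G$. The number $Y(u^0)$ is deterministic. The event $G$ depends only on the labels, so it is independent of $\eta^*$. Lemma \ref{Lem:Convex} gives
\[
c_0\Gamma_h\le Y(u^0)+8\Gamma_h\PP[G]\le Y(u^0)+8\Gamma_h\PP[K\not\subseteq S_n].
\]
Dividing by $\Gamma_h$ and letting $h\to\infty$ gives $\PP[K\not\subseteq S_n]\ge c_0/8$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem:Convex}]
Let $\G_k$ be generated by $\F_k$ and the $g_u$ with $|u|\le k$. We show by downward induction on $|u|$ that, for all $u\in\U$ and all convex nondecreasing $\phi$,
\begin{equation}\label{eq:Ind}
\E[\phi(V_u)\mid\G_{|u|}]\ge\E[\phi(c_0U_u)].
\end{equation}
For $|u|=h$ we have $V_u=U_u=0$. Let $|u|=k<h$, and let $a$ range over the letters with $ua\in\U$. The function $\psi((z_a)_a):=\phi(\max(0,\max_az_a))$ is convex and nondecreasing in each coordinate, and
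\[
\phi(V_u)=\psi\big((\widetilde D(ua)+V_{ua})_a\big),\qquad \phi(c_0U_u)=\psi\big((c_0\sqrt{r(ua)}\,g_{ua}+c_0U_{ua})_a\big).
\]
We pass from the first expression to the second in three steps. None of them increases the conditional expectation given $\G_k$.

First, the populations $A(ua)$ are disjoint, so the $V_{ua}$ are independent given $\G_{k+1}$. The $\widetilde D(ua)$ are $\G_{k+1}$-measurable. By the induction hypothesis we may replace the $V_{ua}$, one at a time, by $c_0U_a'$. Here the $U_a'$ are copies of the $U_{ua}$, independent of each other and of everything else.

Second, we replace the $\widetilde D(ua)$ by variables which have the same conditional laws and are independent given $\G_k$. If $A(u)=\emptyset$, they are independent already. Otherwise, for fixed $g_{ua}$, the variable $\widetilde D(ua)$ is a nonincreasing function of $|A(ua)|$. We apply Lemma \ref{Lem:Known}(a) conditionally on the independent pairs $(g_{ua},U_a')$ and then average over these pairs. This gives, for every $t$,
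\[
\PP\big[\forall a:\widetilde D(ua)+c_0U_a'\le t\mid\G_k\big]\le\prod_a\PP\big[\widetilde D(ua)+c_0U_a'\le t\mid\G_k\big].
\]
So the replacement makes the maximum stochastically smaller.

Third, given $\G_k$ we have $\widetilde D(ua)\succeq c_0\sqrt{r(ua)}\,g_{ua}$. If $A(u)\ne\emptyset$, this follows from \eqref{eq:Step} and Lemma \ref{Lem:Bin}(b). If $A(u)=\emptyset$, it holds because $c_0\le1$. All variables are now independent, so we may make these replacements one at a time.

This proves \eqref{eq:Ind}. The lemma is the case $u=u^0$, $\phi(z)=z$.
\end{proof}

\section{Proof of Theorem \ref{Theo:NoCap} -- Delaying the Branching}\label{Sec:NoCap}
We construct $T$ from special vertices, called \emph{hubs}. The root is the only hub of generation $0$. Hubs are numbered $1,2,\dots$, one generation after another, and the $i$-th hub $v$ receives the number $N_v:=20^i$. To $v$ we attach $N_v2^{N_v-|v|}$ disjoint paths of length $N_v-|v|$. Their endpoints, at level $N_v$, are hubs of the next generation. Every generation is finite, and $|v|\le N_v/20$ for every hub $v$.

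The tree $T'$ is obtained by merging the children of each hub of odd generation into one vertex. This preserves levels and gives a bijection between the rays. Two rays which separate at a hub of odd generation now separate one level later, and for other pairs nothing changes. So distances change by a factor of at most $2$.

\begin{lemma}\label{Lem:Yes}
On $T$, all words are seen.
\end{lemma}
\begin{proof}
A given word of length $N_v-|v|$ appears on none of the paths attached to $v$ with probability at most $e^{-N_v}$. So the probability that some hub misses some word of its length is at most $\sum_{i\ge1}(2/e)^{20^i}<1$. On the complementary event every infinite word is seen from the root, by passing from hub to hub. The claim follows from Lemma \ref{Lem:01}.
\end{proof}

\begin{lemma}\label{Lem:No}
On $T'$, almost surely $S_n\ne\Xi$ for all $n$.
\end{lemma}
\begin{proof}
Let $v$ be a hub of even generation and write $N:=N_v$. In $T'$, each of the $M:=N2^{N-|v|}$ paths attached to $v$ continues without branching to level $N+1$. Call a word $u$ of length at least $N+1$ \emph{blocked at $v$} if none of these extended paths carries the labels $u_{|v|+1},\dots,u_{N+1}$.

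One path carries these labels with probability $q:=2^{-(N-|v|+1)}\le2^{-20}$, and $Mq=N/2$. So a given word is blocked at $v$ with probability
\[
(1-q)^M\ge e^{-Mq/(1-q)}\ge e^{-0.55N}.
\]
A word of length $N/10\ge|v|$ has more than $2^{0.9N}$ extensions of length $N+1$. The numbers of paths matching these extensions are coordinates of a multinomial vector. By Lemma \ref{Lem:Known}(a), the probability that no extension is blocked at $v$ is at most
\[
\exp\big(-2^{0.9N}e^{-0.55N}\big)\le\exp\big(-e^{0.07N}\big).
\]
We sum over the $2^{N/10}$ words and over the hubs, and apply the Borel--Cantelli lemma. Almost surely, all but finitely many hubs $v$ of even generation are \emph{weak}, meaning that every word of length $N_v/10$ has an extension of length $N_v+1$ which is blocked at $v$.

Given $n$, take an even generation whose hubs are all weak and have level at least $n$. List them in order as $v^1,\dots,v^j$. Since $N_{v^i}+1\le N_{v^{i+1}}/10$, successive extensions produce a word $\xi$ which is blocked at all of them. Every ray follows an extended path of one of these hubs. Hence $\xi\notin S_n$.
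\end{proof}

\begin{proof}[Proof of Theorem \ref{Theo:NoCap}]
Combine Lemmata \ref{Lem:Yes}, \ref{Lem:No} and \ref{Lem:01}.
\end{proof}

\begin{corollary}\label{Cor:Gap}
For the fair coin, the condition in Theorem \ref{Theo:General}(a) is not necessary for all words to be seen, and the one in Theorem \ref{Theo:General}(b) is not sufficient.
\end{corollary}
\begin{proof}
Rays through the same vertex of $T'_n$ pass through the same vertex of $T_{n-1}$. A flow $\theta$ on $T$ is a probability measure on rays, so it induces a flow $\theta'$ on $T'$ with $e_n(\theta')\le2e_{n-1}(\theta)$. If $J(e(\theta))$ were finite, then $J(e(\theta'))$ would be finite, contradicting Lemma \ref{Lem:No}. So $T$ has no such flow. Similarly $|T_n'|\ge|T_{n-1}|$, so $T'$ inherits the condition in Theorem \ref{Theo:General}(b) from $T$.
\end{proof}

\section{Binomial and Gaussian Computations -- Proof of Lemmata \ref{Lem:Bin} and \ref{Lem:Biased}}\label{Sec:Comp}

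\subsection{Proof of Lemma \ref{Lem:Bin}}\label{Subsec:Bin}
For (a), note that
\[
2\sqrt\mu\,\big(\sqrt\mu-\E[\sqrt B]\big)=\E\big[(\sqrt B-\sqrt\mu)^2\big]\le\frac{\Var[B]}\mu\le1.
\]
By Chernoff's bound, $\PP[B\ge x]$ for $x\ge\mu$ and $\PP[B\le x]$ for $0\le x\le\mu$ are at most $\exp(-x\log(x/\mu)+x-\mu)$. Since $x\log(x/\mu)\ge2x-2\sqrt{x\mu}$, we obtain the classical bound $\PP[|\sqrt B-\sqrt\mu|\ge t]\le2e^{-t^2}$ of \cite{Oka}. The estimate on the moment generating function follows from the standard equivalences for sub-Gaussian variables, see \cite[Sections 2.5 and 2.6]{Ver}.

For (b), set $\Lambda:=(\mu-B)/(2\sqrt\mu)$ and $\widetilde\Lambda:=\Lambda+|g|\one_{\{B=0\}}$. By concavity $\sqrt\mu-\sqrt B\ge\Lambda$, so it suffices to prove $\widetilde\Lambda\succeq cg$. For $s\ge0$ define
\[
a_+(s):=\E[(\widetilde\Lambda-s)_+],\qquad a_-(s):=\PP[B=0]\,\E[|g|]+\E[(-\Lambda-s)_+],\qquad b(s):=\E[(cg-s)_+].
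\]
Since $\E[\Lambda]=0$ and $\Lambda>0$ on $\{B=0\}$, we have $\E[(\widetilde\Lambda+s)_+]=s+a_-(s)$. Also $\E[(cg+s)_+]=s+b(s)$. So we must show that $a_\pm(s)\ge b(s)$ for all $s\ge0$.

There is a $\delta_0=\delta_0(p)\in(0,1)$ such that, for every $k\ge1$, the number of successes in $k$ trials deviates from $kp$ by at least $\delta_0\sqrt k$ in a prescribed direction with probability at least $\delta_0$. For large $k$ this is the central limit theorem. For the other $k$, let all trials have the same outcome. If $1\le j\le M$, we can split the $M$ trials into $j$ blocks, each of size at least $M/(2j)$. Requiring such a deviation in every block gives, with $\delta:=\delta_0/3$,
\begin{equation}\label{eq:Blocks}
\PP[\Lambda\ge\delta\sqrt j]\ge\delta^j,\qquad\PP[-\Lambda\ge\delta\sqrt j]\ge\delta^j.
\end{equation}
Given $s\ge0$, let $j:=1+\lfloor4s^2/\delta^2\rfloor$, so that $\delta\sqrt j-s\ge\delta/2$. If $j\le M$, then \eqref{eq:Blocks} gives $a_\pm(s)\ge\delta^{j+1}/2$. If $j>M$, then $\PP[B=0]\ge(1-p)^j$, and hence $a_\pm(s)\ge(1-p)^j\E[(|g|-s)_+]$.

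In both cases $a_\pm(s)\ge c_1e^{-s^2/c_1}$, for some $c_1>0$ depending only on $p$. Since $b(s)\le ce^{-s^2/(2c^2)}$, we can take $c(p):=\min(1,c_1,\sqrt{c_1/2})$.\qed

\subsection{Proof of Lemma \ref{Lem:Biased}}\label{Subsec:Biased}
Let $a$ be the letter with probability $p_*$, and write $a^k$ for $k$ repetitions of it.

Suppose that $\Gamma(\Xi)<\infty$. Fix a letter $b\ne a$ and integers $h>n\ge2$, and consider the $n$ words $a^{k-1}ba^{h-k}$, $1\le k\le n$. For $n\le i\le h$ their prefixes of length $i$ are distinct, and each of them has $r=p_*/(p_bw_i)$. Lemma \ref{Lem:Known}(b) gives
\[
\Gamma(\Xi)\ge c\Big(\log n\sum_{i=n}^h\frac1{w_i}\Big)^{1/2}.
\]
Letting $h\to\infty$ shows that $R_n\log n$ is bounded.

Conversely, suppose that $R_n\le C_0/\log(n+1)$ for all $n\ge1$, and set $\rho:=\max_{b\ne a}p_*/p_b<1$. For $j\ge1$ let $\mathcal W_j$ be the set of finite words which contain exactly $j$ letters other than $a$ and end with such a letter. For $u\in\mathcal W_j$ of length $n$ set
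\[
H(u):=\sup_{k\ge0}\big(\eta(ua^k)-\eta(u|_{n-1})\big)_+.
\]
Cutting a word before each letter other than $a$ shows that
\begin{equation}\label{eq:Cut}
\sup_u\eta(u)\le\sup_{k\ge0}\eta(a^k)+\sum_{j\ge1}\sup_{u\in\mathcal W_j}H(u).
\end{equation}
The first term is integrable, since $R_1<\infty$. The variable $H(u)$ is the maximum of a Gaussian walk with total variance at most $\rho^jR_n$. Thus
\[
\PP\Big[H(u)>t\sqrt{2C_0j\rho^j}\Big]\le(n+1)^{-jt^2}.
\]
There are at most $(mn)^j\le(n+1)^{(m+1)j}$ words of length $n$ in $\mathcal W_j$. For $t^2\ge m+3$, a union bound therefore gives
\[
\PP\Big[\sup_{u\in\mathcal W_j}H(u)>t\sqrt{2C_0j\rho^j}\Big]\le\sum_{n\ge1}(n+1)^{-j(t^2-m-1)}\le2^{m+3-t^2}.
\]
Hence $\E[\sup_{\mathcal W_j}H]\le C\sqrt{C_0j\rho^j}$. This is summable in $j$, and \eqref{eq:Cut} gives $\Gamma(\Xi)<\infty$.\qed

\begin{thebibliography}{99}
\bibitem{AJ} P. Allaart and T. Jones. Random subsets of Cantor sets generated by trees of coin flips. arXiv:2308.04569 (2023).
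\bibitem{BK} I. Benjamini and H. Kesten. Percolation of arbitrary words in $\{0,1\}^{\mathbb N}$. \emph{Ann. Probab.} 23 (1995), 1024--1060.
\bibitem{CG} G. O. de Carvalho and P. A. Gomes. Phase transitions for percolation of words in one dimension. arXiv:2609.05112 (2026).
\bibitem{CBL} N. Cesa-Bianchi and G. Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
\bibitem{DLP} J. Ding, J. R. Lee and Y. Peres. Cover times, blanket times, and majorizing measures. \emph{Ann. of Math.} 175 (2012), 1409--1471.
\bibitem{Grimmett} G. R. Grimmett. Harry Kesten's work in probability theory. arXiv:2004.03861 (2020).
\bibitem{JP} K. Joag-Dev and F. Proschan. Negative association of random variables, with applications. \emph{Ann. Statist.} 11 (1983), 286--295.
\bibitem{KSZ1} H. Kesten, V. Sidoravicius and Y. Zhang. Almost all words are seen in critical site percolation on the triangular lattice. \emph{Electron. J. Probab.} 3 (1998), paper no.~10.
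\bibitem{KSZ2} H. Kesten, V. Sidoravicius and Y. Zhang. Percolation of arbitrary words on the close-packed graph of $\mathbb Z^2$. \emph{Electron. J. Probab.} 6 (2001).
\bibitem{Lyons} R. Lyons. Random walks, capacity and percolation on trees. \emph{Ann. Probab.} 20 (1992), 2043--2088.
\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.
\bibitem{NTT} P. Nolin, V. Tassion and A. Teixeira. No exceptional words for Bernoulli percolation. \emph{J. Eur. Math. Soc.} 25 (2023), 4841--4868.
\bibitem{Oka} M. Okamoto. Some inequalities relating to the partial sum of binomial probabilities. \emph{Ann. Inst. Statist. Math.} 10 (1959), 29--35.
\bibitem{PSS} Y. Peres, O. Schramm and J. E. Steif. Dynamical sensitivity of the infinite cluster in critical percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 45 (2009), 491--514.
\bibitem{Tal} M. Talagrand. Regularity of Gaussian processes. \emph{Acta Math.} 159 (1987), 99--149.
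\bibitem{Ver} R. Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.
\end{thebibliography}
\end{document}
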